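\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}

\title[The constant of interpolation: a short proof]{A short proof of the sharp bound for the constant of interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nicolau, Ortega-Cerd\`a and Seip bounded the constant of interpolation in
$H^\infty$ by $e$ times a characteristic arising from Jones' formula, and
showed that the factor $e$ is optimal. We give a shorter proof of their
theorem, in which optimality comes from one contour integral and one
Riemann sum. It needs neither asymptotics for a Blaschke product nor
solutions of minimal norm.
\end{abstract}
\maketitle

Let $Z=(z_j)$ be a sequence, finite or infinite, of distinct points
$z_j=x_j+iy_j$ with $y_j>0$, and let $H^\infty$ be the space of bounded
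analytic functions in the upper half-plane. The constant of interpolation
$M(Z)$ is the infimum of the numbers $C$ such that every bounded sequence
$(w_j)$ admits an $f\in H^\infty$ with
\[
f(z_j)=w_j \ \text{ for all } j, \qquad \|f\|_\infty\le C\sup_j|w_j|.
\]
If there is no such $C$, then $M(Z)=+\infty$. This happens in particular
when $Z$ violates the Blaschke condition, and in that case the
characteristics defined below are also taken to be $+\infty$. Otherwise
$Z$ is the zero set of a Blaschke product $B$, and we write
\[
B_j(z)=\frac{z-\overline{z_j}}{z-z_j}\,B(z).
\]

Carleson \cite{Carleson58} proved that $M(Z)$ is finite exactly when
$\inf_j|B_j(z_j)|>0$. An explicit series solving the interpolation problem
was later found by Jones \cite{Jones83}; see also the account by
Vinogradov, Gorin and Khrushchev \cite{VGK81}. By inserting a free
function $g$ into that series, Nicolau, Ortega-Cerd\`a and Seip
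\cite{NOS04} obtained an upper bound for $M(Z)$ with the best possible
constant.

Most of the work in \cite{NOS04} goes into sharpness, and we know of no
other proof of that part. The authors take a geometric sequence on the
imaginary axis and estimate its Blaschke product by comparison with the
sine of a logarithm. They locate the maxima of $|B|$ on the axis and
identify an interpolating function of minimal norm by symmetrization,
averaging, normal families and factorization. Finally they find the
asymptotics of their upper bound by solving an extremal problem in a
weighted Hardy space.

Our aim is to show that these steps can be dispensed with. We keep the
sequence, the interpolation data and the function $g$ of \cite{NOS04}. For
that sequence all the numbers $|B_j(z_j)|$ have a common value $\delta$,
and the upper bound carries the factor $1/\delta$ by definition. The new
point is that the residue theorem gives a lower bound for $M(Z)$ carrying
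the same factor. The size of $\delta$ therefore never has to be
determined.

We first derive the upper bound. This part was already short, and the
argument is that of Jones as adapted in \cite{NOS04}. Call an analytic
function $g$ in the upper half-plane \emph{admissible} if $g(i)=1$ and
$|g|$ has a harmonic majorant (the latter amounts to
$(z+i)^{-2}g\in H^1$). With $u$ the least such majorant, put
\[
g_j(z)=g\Bigl(\frac{z-x_j}{y_j}\Bigr),\quad
u_j(z)=u\Bigl(\frac{z-x_j}{y_j}\Bigr),\quad
U_k(z)=\sum_{y_j\le y_k}\frac{u_j(z)}{|B_j(z_j)|},
\]
and
\[
c_J(Z,g)=\sup_k U_k(z_k),\qquad
c_J(Z)=\inf_{g\ \mathrm{admissible}} c_J(Z,g).
\]
These numbers lie in $[1,+\infty]$, because $u_k(z_k)=u(i)\ge1$.

Suppose that $c=c_J(Z,g)$ is finite. The series for $U_k$ converges at
$z_k$, so by Harnack's theorem $U_k$ is harmonic. It is thus the real part
of an analytic function $G_k$. The function
\[
f_j(z)=\frac{B_j(z)}{B_j(z_j)}\,g_j(z)
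\exp\Bigl(\frac{G_j(z_j)-G_j(z)}{c}\Bigr)
\]
equals $1$ at $z_j$ and vanishes at the other points of $Z$. Fix $z$, take
any finite set of indices, and relabel them $1,\dots,n$ so that
$y_1\le\dots\le y_n$. Set
\[
s_0=0,\qquad s_j=s_{j-1}+\frac{u_j(z)}{c\,|B_j(z_j)|}.
\]
Since $|B_jg_j|\le u_j$, $U_j(z_j)\le c$ and $U_j(z)\ge cs_j$, we have
\[
\sum_{j=1}^n|f_j(z)|\le ec\sum_{j=1}^n(s_j-s_{j-1})e^{-s_j}
\le ec\int_0^\infty e^{-s}\,ds=ec.
\]
For bounded $(w_j)$ the series $\sum w_jf_j$ therefore converges at every
point, with partial sums bounded by $ec\sup_j|w_j|$. Its sum is analytic
by Vitali's theorem and takes the value $w_j$ at $z_j$. Hence
$M(Z)\le ec$, and the infimum over $g$ gives the inequality in the main
theorem of \cite{NOS04}.

\begin{thm}[Nicolau, Ortega-Cerd\`a, Seip]\label{main}
All sequences $Z$ in the upper half-plane satisfy
\[
M(Z)\le e\,c_J(Z),
\]
and no constant smaller than $e$ has this property.
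\end{thm}

The second assertion is proved in the example that closes the note. The
example also yields the other theorem of \cite{NOS04}. That result
concerns the choice $g(z)=-4/(z+i)^2$, for which
$u(x+iy)=4(y+1)/(x^2+(y+1)^2)$. The corresponding value of $c_J(Z,g)$ is
denoted by $c_{HJ}(Z)$.

\begin{thm}[Nicolau, Ortega-Cerd\`a, Seip]\label{second}
The least constant $K$ such that $M(Z)\le Kc_{HJ}(Z)$ for all $Z$ satisfies
$\pi/\log4\le K\le e$.
\end{thm}

Here $K\le e$ follows from $c_J(Z)\le c_{HJ}(Z)$, so in both theorems what
remains is to bound $M(Z)$ from below.

The classical source of such bounds is Carleson's duality argument, in
which $fh/B$ is integrated over $\R$ for a test function $h\in H^1$; see
\cite{Carleson58, Garnett81}. Havin, in the first appendix of
\cite{Koosis98}, takes for $h$ the square of a reproducing kernel. Our
contour integral is the elementary half of this duality with $h(z)=1/z$, a
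function that lies outside $H^1$ but suits the symmetry of the example.
The constant $e$ has recently been proved optimal in two neighbouring
inequalities as well: the Carleson embedding tested on reproducing
kernels, by Wulan and Xu \cite{WX26}, and Uchiyama's lemma, by the same
authors and by Domelevo and Petermichl \cite{DP26}. Their iterative
constructions play no part here.

We shall use two standard facts from \cite[Chapter~II]{Garnett81}. First,
for $g\in H^\infty$ the least harmonic majorant of $|g|$ is the Poisson
integral of the boundary values of $|g|$. Second, if $\varphi\ge0$ is
bounded on $\R$ and $\log\varphi(t)/(1+t^2)$ is integrable, there is an
outer function $g\in H^\infty$ with $|g|=\varphi$ almost everywhere on $\R$
and
\[
g(i)=\exp\Bigl(\frac1\pi\int_\R\frac{\log\varphi(t)}{1+t^2}\,dt\Bigr).
\]
\vspace{.1cm}

\textbf{The example}. For $0<r<1$, let $Z_r$ consist of the points
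$z_k=ir^k$, $k\in\Z$. Its Blaschke product is
\[
B(z)=\prod_{k\ge0}\frac{z-ir^k}{z+ir^k}\ \prod_{k<0}\frac{ir^k-z}{ir^k+z}.
\]
The factors are $1+O(r^{|k|})$ as $|k|\to\infty$, locally uniformly for
$z\ne0$. So $B$ is meromorphic in $\C\setminus\{0\}$, has simple zeros at
the $z_k$ and no other zeros, and has modulus $1$ on $\R\setminus\{0\}$.
Shifting the index gives $B(rz)=-B(z)$. Consequently the numbers
\[
B_k(z_k)=2z_kB'(z_k)=(-1)^k\,2iB'(i)
\]
all have the same modulus $\delta>0$. We claim that
\begin{equation}\label{two}
M(Z_r)\ge\frac{2\pi}{\delta\log(1/r)}
\qquad\text{and}\qquad
c_J(Z_r)\le\frac{2\pi}{e\,\delta\,(1-r)}.
\end{equation}

For the first inequality, let $f\in H^\infty$ be any function with
$f(z_k)=B_k(z_k)$ for all $k$. Then $f(z)/(zB(z))$ has residue $2$ at each
$z_k$. Integrate it around the half-annulus
\[
r^{n+1/2}<|z|<r^{1/2},\qquad \operatorname{Im}z>0,
\]
in which its poles are $z_1,\dots,z_n$. Each of the two real segments
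contributes at most $n\log(1/r)\|f\|_\infty$ in modulus. Since
$|B(rz)|=|B(z)|$, each of the two semicircles contributes at most
$A\|f\|_\infty$, where
$A=\int_0^\pi|B(\sqrt r\,e^{i\theta})|^{-1}d\theta$ is finite and
independent of $n$. By the residue theorem,
\[
4\pi n\le 2\bigl(n\log(1/r)+A\bigr)\|f\|_\infty .
\]
(To avoid boundary values, use $f(z+i\varepsilon)$ in place of $f(z)$ and
let $\varepsilon\downarrow0$ in the $n$ residues.) Letting $n\to\infty$,
we get $\|f\|_\infty\ge2\pi/\log(1/r)$. As the prescribed values have
modulus $\delta$, the first inequality in \eqref{two} follows.

For the second, let $g$ be admissible and bounded. We have
$u_j(z_k)=u(ir^{k-j})$, and $y_j\le y_k$ means $j\ge k$. Thus $U_k(z_k)$
does not depend on $k$, and
\begin{equation}\label{sum}
\delta\,c_J(Z_r,g)=\sum_{m\ge0}u(ir^{-m})
=\frac1\pi\int_\R\,\sum_{m\ge0}\frac{r^m}{1+r^{2m}t^2}\,|g(t)|\,dt.
\end{equation}
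After multiplication by $1-r$, the inner sum is a lower Riemann sum:
\begin{equation}\label{riemann}
\sum_{m\ge0}\frac{r^m-r^{m+1}}{1+r^{2m}t^2}
\le\int_0^1\frac{ds}{1+s^2t^2}=\frac{\arctan t}{t}.
\end{equation}
To turn this weight into the Poisson kernel at $i$, we take the outer
function $g$ with
\[
|g(t)|=\frac{2\pi}{e}\cdot\frac{t}{(1+t^2)\arctan t}
=\frac{2\pi}{e}\cdot\frac{\sin\theta}{\theta},
\qquad t=\tan\frac\theta2,\quad |\theta|<\pi.
\]
It is bounded. The means of $\log\sin\theta$ and $\log\theta$ over
$(0,\pi)$ are $-\log2$ (Euler's integral) and $\log(\pi/e)$, so
\[
\log g(i)=\frac1\pi\int_0^\pi
\log\Bigl(\frac{2\pi}{e}\cdot\frac{\sin\theta}{\theta}\Bigr)d\theta
=\log\frac{2\pi}{e}-\log2-\log\frac\pi e=0.
\]
Hence $g$ is admissible, and \eqref{sum} and \eqref{riemann} give
\[
(1-r)\,\delta\,c_J(Z_r,g)\le\frac{2\pi}{e}\cdot\frac1\pi
\int_\R\frac{dt}{1+t^2}=\frac{2\pi}{e}.
\]
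This proves \eqref{two}. When we divide the two estimates, $\delta$
cancels:
\[
\frac{M(Z_r)}{c_J(Z_r)}\ge e\,\frac{1-r}{\log(1/r)}.
\]
The right side tends to $e$ as $r\uparrow1$, and the proof of
Theorem~\ref{main} is complete.

For Theorem~\ref{second}, apply \eqref{sum} with $g(z)=-4/(z+i)^2$. Then
$u(iy)=4/(1+y)$, and the same partition of $[0,1]$ gives
\[
(1-r)\,\delta\,c_{HJ}(Z_r)=4\sum_{m\ge0}\frac{r^m-r^{m+1}}{1+r^m}
\le4\int_0^1\frac{ds}{1+s}=2\log4.
\]
Comparing with the first inequality in \eqref{two} and letting
$r\uparrow1$, we obtain $K\ge\pi/\log4$.

\end{document}
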